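\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{The universal power spectrum law from a linear equation\\ for the eigenangle phase}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Riser, Osipov and Kanzieper expressed the limiting power spectrum of the tuned circular unitary ensemble through a fifth Painlev\'e transcendent. The existing proofs rest on the Riemann--Hilbert analysis of Toeplitz determinants with merging Fisher--Hartwig singularities. We give a short proof without this input. One integration by parts yields an exact linear equation for the law of the Pr\"ufer phase of a Haar unitary matrix. This equation supplies both the uniform estimate needed to pass to the limit and the behavior of the transcendent at infinity. We also correct a constant in the printed boundary condition, and show that at high frequencies the printed integral requires a summation convention.
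\end{abstract}

\tableofcontents

\section{Introduction}

The power spectrum treats an ordered list of eigenvalues as a time series and measures its fluctuations frequency by frequency \cite{RGMRF}. For unitary symmetry, its large-$N$ limit was determined by Riser, Osipov and Kanzieper \cite[Theorem~2.9]{ROK}. This paper gives a simpler proof of their theorem.

We first recall the definition (Section~\ref{s:def}) and the earlier proofs (Section~\ref{s:earlier}). Section~\ref{s:facts} lists the results about random matrices that we quote.

\subsection{Power spectrum of the tuned ensemble}\label{s:def}

\begin{definition}
The tuned circular unitary ensemble ${\rm TCUE}_N$ consists of angles $0<\theta_1<\dots<\theta_N<2\pi$ with density proportional to
\[
\prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|^2\prod_j|1-e^{i\theta_j}|^2 .
\]
With $\Delta=2\pi/(N+1)$, its power spectrum is
\[
S_N(\omega)=\frac1{N\Delta^2}\sum_{\ell,m=1}^N{\rm cov}(\theta_\ell,\theta_m)\,e^{i\omega(\ell-m)} .
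\]
\hfill$\blacksquare$
\end{definition}

Throughout, $n=N+1$, angular brackets denote averages, and $G$ is the Barnes function. A frequency $\omega$ is accompanied by $z=e^{i\omega}$ and $\nu=\omega/2\pi$. The latter is called $\tilde\omega$ in Ref.~\cite{ROK}.

\subsection{Earlier proofs}\label{s:earlier}

At finite $N$, the power spectrum is an integral of the generating function for the number of eigenangles in an arc, taken over the length of the arc. The integrand oscillates and decays too slowly for dominated convergence. The difficulty is to control this integral uniformly in $N$.

In Ref.~\cite{ROK} the integrand is written as a Toeplitz determinant with two merging singularities. Its uniform asymptotics, the transcendent and the boundary conditions are all taken from the Riemann--Hilbert analysis of Claeys and Krasovsky \cite{CK}. Edge and bulk contributions are then matched. Riser and Kanzieper \cite{RK} later found a more compact formula, Eq.~\eqref{eq:compact} below, for the untuned ensemble, and showed that the two ensembles have the same limit. Their argument, the simplest one known to us, again relies on Ref.~\cite{CK}. For the other Dyson ensembles, see Ref.~\cite{FW}.

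\subsection{Classical facts}\label{s:facts}

Let $K_t$ be the operator on $L^2(-\frac12,\frac12)$ with kernel $\sin[t(x-y)/2]/[\pi(x-y)]$, so that $0\le K_t\le1$ for $t\ge0$. The sine-kernel determinant is the entire function
\[
D(t)=D(t;z)=\det\big(1+(z-1)K_t\big).
\]
For $p=0,1$ we consider the $\sigma$-Painlev\'e V equation
\begin{equation}\label{eq:PV}
(t\sigma'')^2+(t\sigma'-\sigma)\big(t\sigma'-\sigma+4\sigma'^2\big)-4p^2\sigma'^2=0 .
\end{equation}

\begin{itemize}
\item[(F1)] (Textbook facts, see Refs.~\cite{F,KN}.) Let $U$ be Haar distributed in $U(n)$, with eigenangles $\vartheta_1,\dots,\vartheta_n$ listed in random order. Let $w_j$ be the squared modulus of the first component of the $j$-th unit eigenvector. The angles have density proportional to $\prod_{j<k}|e^{i\vartheta_j}-e^{i\vartheta_k}|^2$. The vector $(w_j)$ is uniform on the simplex and independent of the angles. If $\cN_t$ is the number of eigenangles in $(0,t/n]$, then $\av{z^{\cN_t}}\to D(t;z)$ as $n\to\infty$, for all $t\ge0$ and $z\in\mathbb C$.

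\item[(F2)] (Jimbo, Miwa, M\^ori and Sato \cite{JMMS}.) The function $\sigma_0=tD'/D$ satisfies Eq.~\eqref{eq:PV} with $p=0$.

\item[(F3)] (Basor and Widom \cite{BW}; see also Ref.~\cite[Theorem~1.1]{Ch}.) For fixed $s>0$,
\[
\lim_{t\to\infty}e^{st}\,t^{-2s^2}D(t;e^{-2\pi s})=G(1+is)^2G(1-is)^2 .
\]
\end{itemize}

Fact (F3) concerns only the leading term, at real $z\in(0,1)$ and after $n$ has been sent to infinity. We use it once, to identify a constant with a product of Barnes functions. Our proof that $S_N(\omega)$ converges uses neither (F2) nor (F3).

\section{Main results and discussion}

\subsection{Main results}

\noindent{\bf First result.}---In the setting of (F1), let $\Psi$ be a continuous increasing solution of
\begin{equation}\label{eq:Psi}
\cot\frac{\Psi(\varphi)}2=\sum_{j=1}^n w_j\cot\frac{\varphi-\vartheta_j}2 .
\end{equation}
Define the relative phase $\psi_t=\Psi(t/n)-\Psi(0)$ for $0\le t\le2\pi n$. Its law obeys a closed linear equation.

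\begin{theorem}[Phase equation]\label{T1}
Let $f$ be continuous on $[0,2\pi n]$ and of class $C^2$ on each interval $[2\pi k,2\pi k+2\pi]$. Then $\av{f(\psi_t)}$ is absolutely continuous in $t$ and, almost everywhere,
\begin{equation}\label{eq:phase}
\frac{d}{dt}\av{f(\psi_t)}=\av{f'(\psi_t)+a_n(t,\psi_t)f''(\psi_t)},\qquad
a_n(t,\psi)=\frac1n\Big[(1-\cos\psi)\cot\frac t{2n}-\sin\psi\Big].
\end{equation}
The derivatives of $f$ are the classical ones, taken away from $2\pi\Z$.
\end{theorem}

The proof is in Section~\ref{s:T1}.

\medskip\noindent{\bf Second result.}---The phase equation lets us integrate by parts uniformly in $N$. This gives the compact formula of Ref.~\cite{RK}, including the endpoint $\omega=\pi$.

\begin{theorem}[Existence of the limit]\label{T2}
For $0<\omega\le\pi$,
\begin{equation}\label{eq:compact}
S_\infty(\omega):=\lim_{N\to\infty}S_N(\omega)=\frac1{4\pi\sin^2(\omega/2)}\,\Re\int_0^\infty D(t;e^{i\omega})\,dt ,
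\end{equation}
where the integral converges as an improper integral.
\end{theorem}

The proof is in Section~\ref{s:T2}.

\medskip\noindent{\bf Third result.}---The same equation determines the behavior of $D$ at infinity.

\begin{theorem}[Large-$t$ expansion]\label{T3}
Let $0<\omega<\pi$ and $C(\mu)=G(1+\mu)^2G(1-\mu)^2$. There are constants $d_j(\mu)$ such that, as $t\to+\infty$,
\begin{equation}\label{eq:exp}
D(t;e^{i\omega})\sim\sum_{\mu\in\nu+\Z}e^{i\mu t}\,t^{-2\mu^2}\Big(C(\mu)+\sum_{j\ge1}d_j(\mu)\,t^{-j}\Big).
\end{equation}
The expansion may be differentiated twice term by term.
\end{theorem}

Here $\sim$ means that, for every $J$, the finitely many terms larger than $t^{-J}$ give the function up to $O(t^{-J})$. The proof is in Section~\ref{s:T3}.

\medskip\noindent{\bf Fourth (main) result.}---Theorems~\ref{T2} and \ref{T3} combine into the law of Ref.~\cite{ROK}.

\begin{theorem}[Universal law]\label{T4}
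Let $0<\omega<\pi$. The function $\sigma_1(t)=tD''(t)/D'(t)$ has no poles on $[0,\infty)$ and solves Eq.~\eqref{eq:PV} with $p=1$. It satisfies $\sigma_1(t)=O(t)$ as $t\to0$, and
\begin{equation}\label{eq:bc}
\sigma_1(t)=i\nu t-2\nu^2-\frac{it\gamma(t)}{1+\gamma(t)}+O(t^{-1+2\nu}),\qquad t\to\infty,
\end{equation}
where
\begin{equation}\label{eq:gamma}
\gamma(t)=-\frac{\Gamma(2-\nu)\Gamma(1-\nu)}{\Gamma(1+\nu)\Gamma(\nu)}\,t^{4\nu-2}e^{-it}.
\end{equation}
The limit $S_\infty(\omega)$ exists and equals
\begin{equation}\label{eq:law}
\mathcal A(\nu)\bigg\{\Im\int_0^\infty\frac{d\lambda}{2\pi}\,\lambda^{1-2\nu^2}e^{i\nu\lambda}
\Big[\exp\Big(-\int_\lambda^\infty\frac{dt}t\big(\sigma_1(t)-i\nu t+2\nu^2\big)\Big)-1\Big]+\mathcal B(\nu)\bigg\},
\end{equation}
with
\[
\mathcal A(\nu)=\frac{\prod_{j=1}^2G(j+\nu)G(j-\nu)}{2\pi\sin\pi\nu},\qquad
\mathcal B(\nu)=\frac{\sin\pi\nu^2}{2\pi}\,\nu^{2\nu^2-2}\,\Gamma(2-2\nu^2).
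\]
The $\lambda$-integral is taken in the Abel sense: insert $e^{-\epsilon\lambda}$ and let $\epsilon\downarrow0$. It converges as an ordinary improper integral, to the same value, if and only if $\nu<1-1/\sqrt2$.
\end{theorem}

The proof is in Section~\ref{s:T4}.

\begin{remark}
Ref.~\cite{ROK} uses a particular Painlev\'e solution constructed in Ref.~\cite{CK}, where uniqueness under the boundary conditions is not claimed. We do not claim it either, but our $\sigma_1$ is the same function. Indeed, let $\Phi_N(\varphi)$ be the ${\rm TCUE}_N$ average of $z$ raised to the number of points in $(0,\varphi)$. The solution in Ref.~\cite{ROK} obeys $\exp\int_0^t\sigma_1(s)\,ds/s=\lim_N\Phi_N(t/N)$. Since $\frac d{dt}\av{z^{\cN_t}}=(z-1)\Phi_N(t/n)/2\pi$, this limit is $D'(t)/D'(0)$.
\hfill$\blacksquare$
\end{remark}

\begin{remark}
Theorem~\ref{T4} corrects the printed statement in two places.

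(i) In Ref.~\cite{ROK}, $\gamma(t)$ contains $\frac14(t/2)^{4\nu-2}$ in place of $t^{4\nu-2}$. The extra factor $2^{-4\nu}$ should be absent. Equation~\eqref{eq:gamma} agrees with Theorem~1.1 in the current arXiv version of Ref.~\cite{CK}.

(ii) Ref.~\cite{ROK} deduces convergence of the $\lambda$-integral from an $O(\lambda^{-1})$ bound on the square bracket. For $\nu>1/4$ the bracket behaves as $\gamma(\lambda)$, which is larger. For $\nu\ge1-1/\sqrt2$ the integrand does not tend to zero, so a summation convention is unavoidable.
\hfill$\blacksquare$
\end{remark}

\subsection{Discussion}

The proof needs no Toeplitz determinants, no Riemann--Hilbert problem and no matching of asymptotic regimes. Its only estimate uniform in $N$ is Lemma~\ref{L:tail}, which is Eq.~\eqref{eq:phase} applied twice. All the asymptotic analysis is linear. The Painlev\'e equation enters only at the end, through an algebraic identity.

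Several ideas come from elsewhere. Counting eigenangles by a Pr\"ufer phase with a uniform shift is due to Killip and Stoiciu \cite{KS}, building on Ref.~\cite{KN}. The relation between Palm measures and biasing by a spectral weight, which underlies Eq.~\eqref{eq:palm}, was developed by Valk\'o and Vir\'ag \cite{VV}. The link between the power spectrum and covariances of spacings is discussed in Ref.~\cite{RTK}.

The closest work in method is that of Qu and Valk\'o \cite{QV}. They derived the limiting system~\eqref{eq:tri} for integer $\mu$ from the stochastic sine equation, and used it to study pair correlations. Weighted energy estimates for the phase moments appear in Ref.~\cite{LQVV}. The modified energy in Lemma~\ref{L:high} is a standard device of hypocoercivity \cite{V}. Oscillatory correctors and continuation in the exponent, as in Lemmas~\ref{L:mode} and \ref{L:const}, are used for circular $\beta$-ensembles in Ref.~\cite{CMNN}. The form of the expansion~\eqref{eq:exp} is known \cite{KKMST,IAC}.

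To our knowledge, what is new is the finite-$n$ equation~\eqref{eq:phase} and its use, with non-integer modes, to prove Theorems~\ref{T2}--\ref{T4}.

\section{The eigenangle phase}

\subsection{Two symmetries}

Between consecutive eigenangles, the right-hand side of Eq.~\eqref{eq:Psi} decreases from $+\infty$ to $-\infty$. Hence $\Psi$ is smooth and increasing, and $\Psi(\varphi+2\pi)=\Psi(\varphi)+2\pi n$. It crosses $2\pi\Z$ exactly at the eigenangles, with slopes $\Psi'(\vartheta_j)=1/w_j$.

\begin{lemma}\label{L:sym}
The law of the function $e^{i\Psi}$ is invariant under $\Psi\mapsto\Psi(\cdot+x)$ and under $\Psi\mapsto\Psi+\eta$, for all real $x$ and $\eta$.
\end{lemma}

\begin{proof}
The first map corresponds to $U\mapsto e^{-ix}U$. For the second, put $V=U^*$ and $\xi=e^{i\varphi}$. Since $(1-e^{iy})^{-1}=\frac12+\frac i2\cot\frac y2$, Eq.~\eqref{eq:Psi} says that $(1-e^{i\Psi})^{-1}=[(1-\xi V)^{-1}]_{11}$. Splitting $V$ into blocks of sizes $1$ and $N$, the Schur complement formula gives
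\[
e^{i\Psi(\varphi)}=\xi V_{11}+\xi^2V_{12}(1-\xi V_{22})^{-1}V_{21}.
\]
This is linear in the first row of $V$. Multiplying that row by $e^{i\eta}$ preserves the Haar measure.
\end{proof}

The first symmetry gives $\av{\Psi'(\varphi)}=n$, so $\av{\psi_t}=t$ and $\av{\cN_t}=t/2\pi$. By the second, $\eta=\Psi(0)\bmod2\pi$ is uniform and independent of $\psi$. Moreover $\cN_t=\lfloor(\eta+\psi_t)/2\pi\rfloor$. Averaging over $\eta$ gives, for any sequence $(\alpha_k)$,
\begin{equation}\label{eq:interp}
\av{\alpha_{\cN_t}}=\av{f_\alpha(\psi_t)},
\end{equation}
where $f_\alpha$ is the piecewise linear interpolant of the values $f_\alpha(2\pi k)=\alpha_k$.

\subsection{Proof of Theorem~\ref{T1}}\label{s:T1}

Write $\chi_x(\varphi)=\Psi(x+\varphi)-\Psi(x)$ and $\chi=\chi_0$. Let $\cH$ be a bounded or nonnegative functional. Use the first symmetry, the change of variable $x\mapsto\Psi(x)$, and then the second symmetry:
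\begin{align}
\av{\chi'(0)\cH(\chi)}&=\frac1{2\pi}\Big\langle\int_0^{2\pi}\cH(\chi_x)\,d\Psi(x)\Big\rangle\notag\\
&=\int_0^{2\pi}\frac{d\eta}{2\pi}\,\Big\langle\sum_{x\in[0,2\pi):\,e^{i\Psi(x)}=e^{i\eta}}\cH(\chi_x)\Big\rangle
=n\av{\cH(\chi_{\vartheta_1})}.\label{eq:palm}
\end{align}
Fix $\varphi=t/n\in(0,2\pi)$, and put $\phi=\chi_{\vartheta_1}(\varphi)$ and $w=w_1$. Since $\chi_{\vartheta_1}'(0)=1/w$, Eq.~\eqref{eq:palm} gives, for bounded $g$,
\begin{equation}\label{eq:two}
\av{\chi'(0)g(\psi_t)}=n\av{g(\phi)},\qquad \av{g(\psi_t)}=n\av{w\,g(\phi)}.
\end{equation}
Almost surely $\phi\notin2\pi\Z$, and hence also $\psi_t\notin2\pi\Z$.

By Eq.~\eqref{eq:Psi},
\[
\cot\frac\phi2=w\cot\frac\varphi2+(1-w)Y,
\]
where $Y$ depends only on the angles and on the ratios $w_j/(1-w)$, $j\ge2$. These variables are independent of $w$, which has density $N(1-w)^{N-1}$. Hold them fixed and vary $w$. Then $\phi$ stays inside a single interval $(2\pi k,2\pi k+2\pi)$, and
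\[
(1-w)\,\partial_w\phi=-2\sin^2\frac\phi2\,\Big(\cot\frac\varphi2-\cot\frac\phi2\Big)=-n\,a_n(t,\phi).
\]
Because $(1-nw)(1-w)^{N-1}=\partial_w[w(1-w)^N]$, integration by parts in $w$ gives
\[
\av{(1-nw)f'(\phi)}=n\av{w\,a_n(t,\phi)f''(\phi)}.
\]
By Eq.~\eqref{eq:two}, this is the identity
\[
\av{\chi'(0)f'(\psi_t)}=n\av{f'(\psi_t)+a_n(t,\psi_t)f''(\psi_t)}.
\]
Finally, translation invariance and Fubini's theorem give, for almost every $\varphi$,
\[
\frac d{d\varphi}\av{f(\chi(\varphi))}
=\frac d{d\varphi}\av{f(\Psi(0)-\Psi(-\varphi))}
=\av{\Psi'(-\varphi)f'(\Psi(0)-\Psi(-\varphi))}
=\av{\chi'(0)f'(\chi(\varphi))}.
\]
Dividing by $n$ proves Eq.~\eqref{eq:phase}.\hfill$\square$

\subsection{Fourier modes in the limit}\label{s:modes}

We have $\av{|\psi_t-\psi_{t'}|}=|t-t'|$ and $\psi_0=0$. By tightness and a diagonal argument, every sequence $n\to\infty$ has a subsequence along which the law of $\psi_t$ converges weakly for all $t\ge0$. Fix such a subsequence, denote the limiting averages by $\av{\cdot}_\infty$, and set
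\[
q_\mu(t)=\av{e^{i\mu\psi_t}}_\infty,\qquad\Im\mu\ge0,\qquad\qquad\kappa(\psi)=2(1-\cos\psi).
\]
On compact subsets of $t>0$ we have $a_n\to\kappa/t$, uniformly in $\psi$. The integrated form of Eq.~\eqref{eq:phase} therefore passes to the limit. For finite linear combinations $f$ of these exponentials,
\begin{equation}\label{eq:lim}
\frac d{dt}\av{f(\psi_t)}_\infty=\Big\langle f'(\psi_t)+\frac{\kappa(\psi_t)}tf''(\psi_t)\Big\rangle_\infty .
\end{equation}
Equivalently,
\begin{equation}\label{eq:tri}
q_\mu'=i\mu q_\mu+\frac{\mu^2}t\,(q_{\mu+1}-2q_\mu+q_{\mu-1}).
\end{equation}

Let $\Im\nu\ge0$ and $\nu\notin\Z$. The piecewise linear interpolant of $\alpha_k=e^{2\pi i\nu k}$ has the absolutely convergent Fourier series $\pi^{-2}\sin^2(\pi\nu)\sum_{\mu\in\nu+\Z}\mu^{-2}e^{i\mu\psi}$. Hence Eq.~\eqref{eq:interp} and (F1) give
\begin{equation}\label{eq:Dq}
D(t;e^{2\pi i\nu})=\frac{\sin^2\pi\nu}{\pi^2}\sum_{\mu\in\nu+\Z}\frac{q_\mu(t)}{\mu^2}.
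\end{equation}

\begin{lemma}[A single mode]\label{L:mode}
There are polynomials $g_{jm}(\mu)$ and a function $c(\mu)$, continuous for $\Im\mu\ge0$ and analytic for $\Im\mu>0$, with the following property. If $s=\Im\mu\ge0$ and $J>2|\mu|^2$ is an integer, then as $t\to\infty$
\begin{equation}\label{eq:mode}
q_\mu(t)+\sum_{j=1}^Jt^{-j}\sum_{|m|\le j}g_{jm}(\mu)\,q_{\mu+m}(t)=c(\mu)\,e^{i\mu t}t^{-2\mu^2}+O(e^{-st}t^{4s^2-J}).
\end{equation}
In particular, $q_\mu(t)\to0$ for real $\mu\ne0$.
\end{lemma}

\begin{proof}
Since $0\le\kappa\le4$, Eq.~\eqref{eq:lim} gives $q_{is}'\le(-s+4s^2/t)q_{is}$. Therefore
\begin{equation}\label{eq:apriori}
|q_\mu(t)|\le q_{is}(t)\le e^{-s(t-1)}t^{4s^2},\qquad t\ge1.
\end{equation}

Define $L_jg=(2\mu^2-j)g+\kappa\,(\partial_\psi+i\mu)^2g$ on $2\pi$-periodic functions. The mean of $L_j1$ over a period is $-j$. Put $g_0=1$, so that $L_0g_0$ has mean zero. For $j\ge1$, let $g_j$ be the unique primitive of $-L_{j-1}g_{j-1}$ for which $L_jg_j$ has mean zero. Then $g_j=\sum_{|m|\le j}g_{jm}(\mu)e^{im\psi}$, with polynomial coefficients.

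For the test function
\[
\Theta_J(t,\psi)=t^{2\mu^2}e^{i\mu(\psi-t)}\sum_{j=0}^Jt^{-j}g_j(\psi),
\]
the relations $g_j'=-L_{j-1}g_{j-1}$ make the following expression telescope:
\[
\Big(\partial_t+\partial_\psi+\frac\kappa t\,\partial_\psi^2\Big)\Theta_J=t^{2\mu^2-J-1}e^{i\mu(\psi-t)}L_Jg_J .
\]
By Eqs.~\eqref{eq:lim} and \eqref{eq:apriori}, $\frac d{dt}\av{\Theta_J(t,\psi_t)}_\infty=O(t^{2|\mu|^2-J-1})$, locally uniformly in $\mu$. Hence
\[
\av{\Theta_J(t,\psi_t)}_\infty=c(\mu)+O(t^{2|\mu|^2-J}),
\]
which is Eq.~\eqref{eq:mode}. By Eq.~\eqref{eq:apriori}, the limit $c(\mu)$ does not depend on $J$. It inherits continuity and analyticity in $\mu$ from $q_\mu$, because the convergence is locally uniform.
\end{proof}

\section{Power spectrum: Large-$N$ limit}

\subsection{An exact formula and a uniform estimate}

\begin{lemma}\label{L:exact}
For $0<\omega\le\pi$,
\[
|1-z|^2S_N(\omega)=\frac n{\pi N}\Re I_n-\frac1N\Big|\frac{1-z^n}{1-z}\Big|^2,\qquad
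I_n=\int_0^{2\pi n}\big\langle(1-\cN_t/n)\,z^{\cN_t}\big\rangle\,dt .
\]
\end{lemma}

\begin{proof}
By (F1), ${\rm TCUE}_N$ is the spectrum of $U$ seen from a uniformly chosen eigenangle. Put $\theta_0=0$, $\theta_n=2\pi$ and $s_\ell=(\theta_\ell-\theta_{\ell-1})/\Delta$, with $s_{\ell+n}=s_\ell$. The law of these spacings is invariant under cyclic shifts. Thus $\av{s_\ell}=1$, and $m_k=\av{s_\ell s_{\ell+k}}$ does not depend on $\ell$. Summation by parts gives
\[
(1-z)\sum_{\ell=1}^N\Big(\frac{\theta_\ell}\Delta-\ell\Big)z^\ell=\sum_{\ell=1}^n(s_\ell-1)z^\ell .
\]
Taking the mean square modulus,
\[
N|1-z|^2S_N(\omega)=n\Big[m_0+2\Re\sum_{k=1}^{n-1}\Big(1-\frac kn\Big)m_kz^k\Big]-\Big|\frac{1-z^n}{1-z}\Big|^2 .
\]

Consider the pairs $(x,y)$ with $0\le x<2\pi$ and $x<y<x+2\pi$ such that the arc $(x,y]$ contains exactly $k$ eigenangles of $U$. They fill an area $\Delta^2\sum_{\ell=1}^ns_\ell s_{\ell+k}$ if $1\le k<n$, and $\frac12\Delta^2\sum_{\ell=1}^ns_\ell^2$ if $k=0$. Averaging and using rotation invariance, we find that $\int_0^{2\pi n}{\rm Prob}(\cN_t=k)\,dt$ equals $2\pi m_k$ and $\pi m_0$, respectively. So the square bracket above equals $\Re I_n/\pi$.
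\end{proof}

\begin{lemma}[Uniform estimate]\label{L:tail}
Let $|\alpha_k|\le1$ for all $k$, and let $F$ be a primitive of $f=f_\alpha$. For $1\le T\le\pi n$,
\[
\int_T^{2\pi n-T}\av{f(\psi_t)}\,dt=\av{F(\psi_{2\pi n-T})}-\av{F(\psi_T)}+O(1/T),
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
Put $h(t)=n^{-1}\cot(t/2n)$ and
\[
R(t,\psi)=h(t)\,\big(f(\psi)-f'(\psi)\sin\psi\big)-\frac1n\,f'(\psi)(1-\cos\psi).
\]
The step function $f'$ jumps only on $2\pi\Z$, where $\sin\psi$ and $1-\cos\psi$ vanish. Hence $R$ is continuous and piecewise smooth in $\psi$, and $R_\psi=a_nf'$. Applying Theorem~\ref{T1} first to $F$ and then to $R$ gives
\[
\av f=\frac d{dt}\av F-\av{R_\psi}=\frac d{dt}\av{F-R}+\av{R_t+a_nR_{\psi\psi}} .
\]
Let $d=\min(t,2\pi n-t)$. Then $|h|\le2/d$, $1/n\le\pi/d$ and $|h'|\le\pi^2/2d^2$. Therefore $R=O(1/d)$ and $R_t+a_nR_{\psi\psi}=O(1/d^2)$. Integration over $[T,2\pi n-T]$ completes the proof.
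\end{proof}

\subsection{Proof of Theorem~\ref{T2}}\label{s:T2}

Take $\alpha_k=(1-k/n)z^k$ for $0\le k\le n$. By Eq.~\eqref{eq:interp}, $I_n=\int_0^{2\pi n}\av{f_\alpha(\psi_t)}\,dt$. Define
\[
F_n(\psi)=-\int_\psi^{2\pi n}f_\alpha,\qquad
F_\infty(\psi)=\frac{\sin^2\pi\nu}{\pi^2}\sum_{\mu\in\nu+\Z}\frac{e^{i\mu\psi}}{i\mu^3}.
\]
The function $F_\infty$ is a bounded primitive of the interpolant of $z^k$. We claim that, uniformly on $[0,2\pi n]$,
\begin{equation}\label{eq:Fn}
F_n(\psi)=\Big(1-\frac\psi{2\pi n}\Big)F_\infty(\psi)+O(1/n).
\end{equation}
Indeed, at $\psi=2\pi(k+u)$ with $0\le u\le1$, the derivative of $F_n-(1-\psi/2\pi n)F_\infty$ equals $r(\psi)/n$, where
\[
r(\psi)=u(1-u)(1-z)z^k+F_\infty(\psi)/2\pi .
\]
Since $r(\psi+2\pi)=z\,r(\psi)$ and $z\ne1$, the primitives of $r$ are bounded. The difference vanishes at $\psi=2\pi n$, so Eq.~\eqref{eq:Fn} follows.

Fix $T\ge1$ and let $n\to\infty$ along a subsequence as in Section~\ref{s:modes}. We split $I_n$ into three parts.
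\begin{itemize}
\item The integral over $[0,T]$ tends to $\int_0^TD$, by (F1) and $\av{\cN_t}/n\to0$.
\item The integral over $[2\pi n-T,2\pi n]$ has modulus at most $T^2/n$, because $\av{1-\cN_t/n}=1-t/2\pi n$.
\item The middle integral is given by Lemma~\ref{L:tail}. Equation~\eqref{eq:Fn} and $\av{\psi_t}=t$ imply $\av{F_n(\psi_{2\pi n-T})}\to0$ and $\av{F_n(\psi_T)}\to\av{F_\infty(\psi_T)}_\infty$.
\end{itemize}
Consequently,
\[
\limsup_n\Big|I_n-\int_0^TD(t)\,dt+\frac{\sin^2\pi\nu}{\pi^2}\sum_{\mu\in\nu+\Z}\frac{q_\mu(T)}{i\mu^3}\Big|=O(1/T).
\]
The series tends to zero as $T\to\infty$, by Lemma~\ref{L:mode} and $|q_\mu|\le1$. Thus $I_n$ is bounded along the subsequence, and each of its limit points equals $\lim_{T\to\infty}\int_0^TD$. In particular, this last limit exists. It does not depend on the subsequence, so $I_n\to\int_0^\infty D$. Lemma~\ref{L:exact} now gives Eq.~\eqref{eq:compact}.\hfill$\square$

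\section{The Painlev\'e form of the limit}

\subsection{The constant and the high modes}

\begin{lemma}\label{L:const}
For $\Im\mu\ge0$ and $\mu\ne0$, we have $c(\mu)\sin^2(\pi\mu)/(\pi\mu)^2=C(\mu)$.
\end{lemma}

\begin{proof}
Let $s>0$, and recall that $|q_{is+m}|\le q_{is}$ for $m\in\Z$. Equation~\eqref{eq:mode} with $\mu=is$ and large $J$ gives $e^{st}t^{-2s^2}q_{is}\to c(is)$. With $\mu=is+m$ and $m\ne0$, it then gives $e^{st}t^{-2s^2}q_{is+m}\to0$. Dominated convergence in Eq.~\eqref{eq:Dq} yields
\[
e^{st}t^{-2s^2}D(t;e^{-2\pi s})\to\frac{\sin^2(\pi is)}{(\pi is)^2}\,c(is).
\]
By (F3), the claim holds on the positive imaginary axis. It extends to the closed upper half-plane by analyticity and continuity.
\end{proof}

From now on $\nu\in(0,\frac12)$, and $\mu$ ranges over $\nu+\Z$. Start from $|q_\mu|\le1$ and substitute Eq.~\eqref{eq:mode} into itself repeatedly. Each substitution improves the remainder by a factor $1/t$, and a shift of the index by $m$ costs at least $t^{-|m|}$. Hence
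\begin{equation}\label{eq:qexp}
q_\mu(t)\sim\sum_{m\in\Z}\ \sum_{j\ge|m|}b_{jm}(\mu)\,e^{i(\mu+m)t}\,t^{-2(\mu+m)^2-j},\qquad b_{00}(\mu)=c(\mu).
\end{equation}
Since $2x^2\ge|x|-1$ for real $x$, this implies
\begin{equation}\label{eq:qsmall}
q_\mu(t)=O(t^{1-|\mu|})\quad\text{for each fixed }\mu .
\end{equation}
The next lemma allows us to sum these expansions over $\mu$.

\begin{lemma}[High modes]\label{L:high}
For every integer $M\ge5$, $\ \sum_{|\mu|>M}\mu^{-2}q_\mu(t)=O(t^{1-M/4})$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Put $u(t,y)=\sum_{|\mu|>M}\mu^{-2}q_\mu(t)e^{i\mu y}$. Below, integrals and $L^2$ norms are taken over $0\le y\le2\pi$. Since $|u|$ and $\bar uu_y$ are periodic in $y$, integration by parts produces no boundary terms. Equation~\eqref{eq:tri} becomes
\[
u_t=u_y+\frac1t\big(\kappa(y)\,u_{yy}+r\big),
\]
where $r$ involves only the four modes with $M-1<|\mu|<M+1$. By Eq.~\eqref{eq:qsmall}, $\|r\|=O(t^{2-M})$.

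Because $|q_\mu|\le1$, the norms $\|u\|$ and $\|u_y\|$ are bounded. Moreover, the series for $u$ converges in $H^1$ and the series for $u_t$ in $H^{-1}$, locally uniformly in $t>0$. We may therefore differentiate the modified energy
\[
\cE(t)=\int\rho\,|u|^2,\qquad\rho=1+\frac Mt\sin y .
\]
This gives
\[
t\cE'=\int\big[t\rho_t-t\rho_y+(\rho\kappa)_{yy}\big]|u|^2-2\int\rho\kappa|u_y|^2+2\Re\int\rho\,\bar ur .
\]
The square bracket equals $-(M-2)\cos y+O(1/t)$, and $\cos y=1-\kappa/2$.

The function $v=(1-e^{iy})u$ contains only frequencies $|\mu|>M-1$, and $|v|^2=\kappa|u|^2$. Hence
\[
(M-1)^2\int\kappa|u|^2\le\|v_y\|^2\le2\int\kappa|u_y|^2+2\|u\|^2 .
\]
It follows that $\frac{M-2}2\int\kappa|u|^2\le\frac12\int\kappa|u_y|^2+\frac12\|u\|^2$. Since $\rho=1+O(1/t)$, for all large $t$ we obtain
\[
t\cE'\le-(M-3)\,\cE+O(t^{2-M}).
\]
Thus $(t^{M-3}\cE)'\le O(t^{-2})$, and $\|u\|^2=O(t^{3-M})$. The inequality $|u(t,0)|^2\le\|u\|^2+2\|u\|\,\|u_y\|$ finishes the proof.
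\end{proof}

\subsection{Proof of Theorem~\ref{T3}}\label{s:T3}

In Eq.~\eqref{eq:Dq}, use Eq.~\eqref{eq:qexp} for $|\mu|\le M$ and Lemma~\ref{L:high} for the remaining terms. Since $M$ is arbitrary, this gives an expansion of the form~\eqref{eq:exp}. Its leading coefficients are $C(\mu)$, by Lemma~\ref{L:const} and $\sin^2\pi\nu=\sin^2\pi\mu$.

It remains to justify differentiation. For $t\ge0$, the spectrum of the normal operator $A_t=1+(z-1)K_t$ lies on the chord from $1$ to $z$. Hence $|D(t)|\le1$ and $\|A_t^{-1}\|\le1/\cos(\omega/2)$. The operator $\partial_tK_t$ has kernel $\cos[t(x-y)/2]/2\pi$. It has rank at most two, and its trace norm is bounded in the strip $|\Im t|\le1$. For complex $|\tau|\le1$ we therefore have
\[
|D(t+\tau)|\le|D(t)|\exp\big(2\|A_t^{-1}\|\,\|K_{t+\tau}-K_t\|_1\big)=O(1).
\]
By Cauchy's estimate, $D'''$ is bounded on $[0,\infty)$.

Let $\varrho=O(t^{-3J})$ be a remainder in Eq.~\eqref{eq:exp}. Then $\varrho'''=O(1)$ for $t\ge1$. Taylor's formula with steps $\pm t^{-J}$ gives $\varrho',\varrho''=O(t^{-J})$. Since $J$ is arbitrary, the proof is complete.\hfill$\square$

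\subsection{Proof of Theorem~\ref{T4}}\label{s:T4}

\noindent{\it Regularity and the differential equation.}---For $t\ge0$ the operator $A_t$ is invertible, so $D(t)\ne0$. The operator $\partial_tK_t$ is nonnegative, with trace $1/2\pi$. Hence
\[
\Im\frac{D'}D=\Im\tr\big[(z-1)A_t^{-1}\partial_tK_t\big]=\sin\omega\ \tr\big[(A_t^*A_t)^{-1}\partial_tK_t\big]>0 .
\]
Thus $D'$ has no zeros on $[0,\infty)$. It follows that $\sigma_1$ is analytic there, and that $\sigma_1(t)=O(t)$ at the origin. Appendix~\ref{app} deduces Eq.~\eqref{eq:PV} with $p=1$ from (F2).

\medskip\noindent{\it Behavior at infinity.}---Define the nonvanishing function $H$ by
\begin{equation}\label{eq:H}
D'(t)=i\nu\,C(\nu)\,t^{-2\nu^2}e^{i\nu t}H(t).
\end{equation}
Then $\sigma_1=i\nu t-2\nu^2+tH'/H$. The relation $G(1+x)=\Gamma(x)G(x)$ gives
\[
\frac{(\nu-1)\,C(\nu-1)}{\nu\,C(\nu)}=\frac{(\nu-1)\,\Gamma(1-\nu)^2}{\nu\,\Gamma(\nu)^2}
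=-\frac{\Gamma(2-\nu)\Gamma(1-\nu)}{\Gamma(1+\nu)\Gamma(\nu)} .
\]
So the leading contribution of the mode $\mu=\nu-1$ to $H$ is exactly $\gamma(t)$. The modes other than $\nu$ and $\nu-1$ contribute $O(t^{-2})$. By Theorem~\ref{T3},
\[
H=1+\gamma+O(t^{-1}),\qquad H'=-i\gamma+O(t^{-2}+t^{4\nu-3}).
\]
Therefore
\[
\frac{tH'}H=-\frac{it\gamma}{1+\gamma}+O(t^{-1}+t^{4\nu-2}).
\]
Since $4\nu-2<2\nu-1$, this proves Eq.~\eqref{eq:bc}. Moreover $H(t)\to1$, so
\begin{equation}\label{eq:Hexp}
H(\lambda)=\exp\Big(-\int_\lambda^\infty\frac{dt}t\big(\sigma_1(t)-i\nu t+2\nu^2\big)\Big).
\end{equation}

\medskip\noindent{\it The formula.}---By Theorem~\ref{T2}, the function $\mathcal I(t)=\int_0^tD$ has a finite limit at infinity. Two integrations by parts and dominated convergence give, as $\epsilon\downarrow0$,
\[
-\int_0^\infty e^{-\epsilon\lambda}\lambda D'(\lambda)\,d\lambda=\int_0^\infty(2-x)e^{-x}\,\mathcal I(x/\epsilon)\,dx\ \longrightarrow\ \int_0^\infty D(t)\,dt .
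\]
Insert Eq.~\eqref{eq:H} on the left and write $H=(H-1)+1$. The second part involves
\[
\int_0^\infty\lambda^{1-2\nu^2}e^{(i\nu-\epsilon)\lambda}\,d\lambda=\Gamma(2-2\nu^2)(\epsilon-i\nu)^{2\nu^2-2}
\ \longrightarrow\ -\Gamma(2-2\nu^2)\,\nu^{2\nu^2-2}e^{-i\pi\nu^2}.
\]
Hence the Abel integral $\Lambda=\int_0^\infty\lambda^{1-2\nu^2}e^{i\nu\lambda}(H(\lambda)-1)\,d\lambda$ exists. Since $C(\nu)$ is real,
\[
\Re\int_0^\infty D(t)\,dt=\nu\,C(\nu)\big[\Im\Lambda+2\pi\mathcal B(\nu)\big].
\]
Equation~\eqref{eq:compact} now reads
\[
S_\infty(\omega)=\frac{\nu\,C(\nu)}{2\sin^2\pi\nu}\Big\{\frac{\Im\Lambda}{2\pi}+\mathcal B(\nu)\Big\}.
\]
The prefactor equals $\mathcal A(\nu)$, because $\Gamma(1+\nu)\Gamma(1-\nu)=\pi\nu/\sin\pi\nu$. Together with Eq.~\eqref{eq:Hexp}, this is Eq.~\eqref{eq:law}.

\medskip\noindent{\it Ordinary convergence.}---By Theorem~\ref{T3}, the integrand of $\Lambda$ is, up to an integrable remainder, a finite sum of terms proportional to $\lambda^be^{i\mu\lambda}$ with $\mu\ne0$. All the exponents $b$ are negative, except possibly in the term coming from $\gamma$. That term is a nonzero real multiple of $\lambda^{1-2(1-\nu)^2}e^{i(\nu-1)\lambda}$. So the integral, and likewise its imaginary part, converges exactly when $2(1-\nu)^2>1$. In that case it equals its Abel sum.\hfill$\square$

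\appendix
\section{The Painlev\'e equation for $\sigma_1$}\label{app}

For $t>0$ the function $\sigma=\sigma_0=tD'/D$ does not vanish. Put
\[
Y=\frac{t\sigma'}\sigma-1,\qquad Z=\frac{t^2\sigma''}\sigma .
\]
Then $\sigma_1=\sigma+Y$, and
\[
t\sigma'=\sigma(1+Y),\qquad tY'=Z-Y(1+Y).
\]
After multiplication by $t^2/\sigma^2$, fact (F2) becomes
\[
Q:=Z^2+t^2Y^2+4\sigma Y(1+Y)^2=0 .
\]
Differentiate this relation and use $Q=0$ once more. The result is divisible by $Z$, which is analytic and not identically zero, since $\sigma''(0)=-(z-1)^2/2\pi^2$. We obtain
\[
tZ'=-YZ-t^2Y-2\sigma(1+Y)(1+3Y).
\]
Consequently,
\begin{align*}
P&:=t\sigma_1'=Z+(\sigma-Y)(1+Y),\\
X&:=t\sigma_1'-\sigma_1=Z+Y(\sigma-Y-2),\\
W&:=t^2\sigma_1''=tX'=Z(\sigma-3Y-2)-t^2Y-2\sigma(1+Y)(1+3Y)+2Y(1+Y)^2 .
\end{align*}
Expanding both sides as polynomials in $t,\sigma,Y,Z$ verifies the identity
\[
W^2+t^2X^2+4P^2(X-1)=\big(t^2+4Z+\sigma^2+6\sigma Y+4\sigma-3Y^2-4Y\big)\,Q .
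\]
Its left-hand side is $t^2$ times the left-hand side of Eq.~\eqref{eq:PV} for $\sigma_1$ with $p=1$. Its right-hand side vanishes.\hfill$\square$

\end{document}
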